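# The minimal photon scattering rate of light-induced gauge fields in alkali atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laser light can make a neutral atom move as if it were charged, but the same light is scattered and heats the gas. For alkali atoms, the known limits on this scattering are perturbative and tied to particular couplings. They are proportional to the splitting of the dressed states, and they do not apply to dark states. Here we derive a limit that holds for laser fields of any intensity, polarization and time dependence. A gas that follows a dressed state and is at rest in the resulting magnetic field scatters at least $2\omega_c\Gamma/\Delta$ photons per atom per unit time. In this expression $\omega_c$ is the cyclotron frequency, $\Gamma$ the linewidth and $\Delta$ the fine-structure splitting. The limit extends to interacting gases and has a counterpart for Rashba spin-orbit coupling. For spin textures in a hyperfine level $f$, the factor 2 becomes $\sqrt{12f}$. In the level $f=I+1/2$ this constant is optimal, and is reached by a dark state of the D1 line at an intensity that we determine.

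## 1. Introduction

An atom whose internal state follows a position-dependent dressed state acquires a geometric vector potential. This mechanism, reviewed by Goldman, Juzeliūnas, Öhberg and Spielman [1], underlies synthetic magnetic fields [2], optical flux lattices [3] and schemes for Rashba spin-orbit coupling [4, 5]. All of these are limited by spontaneous emission, which competes with the slow preparation of strongly correlated states.

In alkali atoms the difficulty has a simple origin. Light acts on the orbital motion of the electron, and it reaches the spin only through the fine structure of the excited level. Following Ref. [6], Sect. 4 of Ref. [1] shows in second-order perturbation theory that the Raman coupling $\Omega$ and the scattering rate fall off together at large detuning. This gives $\Gamma_{\rm sc}\sim\Omega\,\Gamma/\Delta$. Later work examined the dependence on the bias field and on the detuning [7, 8], and the same figure of merit is known for trapped ions [9]. Adiabatic following requires $\Omega\gg\omega_c$, so this rate is large on the scale of the gauge field itself.

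Dark states [10, 11] escape this argument. In an isolated $\Lambda$ system, raising the intensity widens the gap and lowers the loss. Dark lattices with Landau-like bands have recently been designed on this basis [12–14]. To our knowledge, the scattering has so far been estimated scheme by scheme, and it has not been established whether the gauge field itself has a minimal cost.

In this paper we show that it has. For any scheme that accurately produces a geometric gauge potential, in the sense of Sect. 2.2, we find

$$\Gamma_{\rm sc}\ \ge\ 2\,\frac{\Gamma}{\Delta}\,\langle\nu\rangle,\qquad \nu^2\ \ge\ \boldsymbol\omega_c\cdot(\boldsymbol\omega_c+\nabla\times\mathbf v). \tag{1}$$

Here $\mathbf v$ is the mean velocity of the gas, the brackets denote an average over the atoms, and $\nu$ is a frequency built from the quantum geometry of the state. For a spin texture in the hyperfine level $f$ and a gas at rest, we obtain the stronger bound

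$$\Gamma_{\rm sc}\ \ge\ \sqrt{12f}\;\frac{\Gamma}{\Delta}\,\langle|\boldsymbol\omega_c|\rangle . \tag{2}$$

Its constant is optimal for $f=I+1/2$. The dressed-state splitting appears in neither bound, and the optimal scheme improves on far-detuned Raman dressing by a factor of order $\Omega/\nu$.

The method has precedents in other settings. Bounding an integrated excited-state population by the rate of change of another quantity gives error limits for Rydberg gates [15, 16]. The same idea underlies the adversary bound on Las Vegas query complexity [17]. Quantum geometry has also been used to bound dissipation in slowly driven systems coupled to a bath [18].

Section 2 sets up the model and bounds the torque that light can exert on the spin. Section 3 applies this bound to Abelian and non-Abelian gauge potentials, and then includes collisions. Section 4 presents the scheme that reaches the bound, together with orders of magnitude and limitations. We set $\hbar=1$.

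## 2. Light-matter interaction

### 2.1 The model

As in Ref. [1], we keep the ground orbital $|s\rangle$ and the three excited orbitals $|p_{0,\pm}\rangle$. The electron spin $\mathbf S$ and the nuclear spin $\mathbf I$ act on a spin space $\mathcal S$, and $\mathbf F=\mathbf S+\mathbf I$. We write $P_e$ for the projector on the excited orbitals, and $P_{3/2}$ for the projector on the excited states with $j=3/2$.

Until it emits its first photon, the atom evolves with

$$H=K+M(\mathbf r,t)+h_0(t)+h_1(\mathbf r,t)+H_e,\qquad H_e=\Delta P_{3/2}+H'-\tfrac{i}{2}\Gamma P_e , \tag{3}$$

where $K=\mathbf p^2/2m$. The other terms are as follows.

- $M$ is an **arbitrary** locally bounded Hermitian matrix acting on the four orbitals. It contains the optical transition energy, the dipole coupling to all the lasers, the orbital Zeeman shift and any scalar potential.
- $h_0$ and $h_1$ are Hermitian and act on $\mathcal S$. The uniform part $h_0$ contains the ground-state hyperfine interaction and the bias field, and may be arbitrarily large. The remainder $h_1$ is a fixed smooth field, such as a Raman detuning or its gradient.
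- $H'=P_eH'P_e$ is the difference between the excited-state and ground-state hyperfine interactions.

We remove $h_0$ by passing to its interaction picture, which leaves $M$ unchanged. Small corrections to the fine structure are collected in

$$\Delta'=\Delta+3(2I+1)w,\qquad w=\|H'\|+\Gamma/2 .$$

A mixed state $\sum_j|\psi_j\rangle\langle\psi_j|$ is represented by the single vector $\Psi=\sum_j\psi_j\otimes|j\rangle$. The labels $|j\rangle$ span a finite-dimensional space $\mathcal R$ on which $H$ does not act. This describes, for instance, the occupied orbitals of an ideal gas. Brackets and $|\cdot|$ refer to the internal and label indices at a fixed point $(\mathbf r,t)$.

### 2.2 Accuracy of a scheme

A *target* is a smooth function $\Phi(\mathbf r,t)\in\mathcal S\otimes\mathcal R$, with the orbital state $|s\rangle$ understood. It is the evolution that we wish to obtain. Its density is $\rho=|\Phi|^2$.

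A *scheme* is a choice of $M$ and $h_0$, together with an exact solution of $i\partial_t\Psi=H\Psi$. In a bounded space-time region $D$, we measure its error by

$$\delta=\|\Psi-\Phi\|_{L^2(D)}\le1,\qquad \mathcal E=\delta\left(1+\|\nabla\Psi\|_{L^2(D)}\right).$$

A small $\mathcal E$ thus means high fidelity, on average over time, at bounded kinetic energy. We do not assume that a gap exists or that the light is weak.

The probability of emitting the first photon in $D$ is $\Gamma\int_D|P_e\Psi|^2$. We define the scattering rate per atom, and averages over the atoms, by

$$\Gamma_{\rm sc}=\Gamma\,\frac{\int_D|P_e\Psi|^2}{\int_D\rho},\qquad \langle X\rangle=\frac{\int_D\rho X}{\int_D\rho}.$$

### 2.3 The torque due to the fine structure

Every Hermitian operator $Y$ on $\mathcal S\otimes\mathcal R$ commutes with $M$. Light can therefore change $Y$ only through $H_e$. The strength of this process is measured by

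$$\tau(Y)=\|YH_e-H_e^\dagger Y\| .$$

On the excited space, $[P_{3/2},Y]$ is block off-diagonal, so its norm is at most $\|Y\|$. The rest of $H_e$ contributes at most $2w\|Y\|$. Hence

$$\tau(Y)\le\Delta'\|Y\| . \tag{4}$$

A better estimate holds for operators of the form

$$Y=F_-\otimes Z+F_+\otimes Z^\dagger,\qquad\|Z\|\le1, \tag{5}$$

where $F_\pm$ are the ladder operators about any axis. The nuclear spin commutes with $P_{3/2}$, so

$$[P_{3/2},Y]=C\otimes Z-C^\dagger\otimes Z^\dagger,\qquad C=[P_{3/2},S_-].$$

The states $|j,m_j\rangle$ with $j=1/2$ are

$$|\tfrac12,\tfrac12\rangle=\sqrt{\tfrac23}\,|p_+\!\downarrow\rangle-\sqrt{\tfrac13}\,|p_0\!\uparrow\rangle,\qquad |\tfrac12,-\tfrac12\rangle=\sqrt{\tfrac13}\,|p_0\!\downarrow\rangle-\sqrt{\tfrac23}\,|p_-\!\uparrow\rangle .$$

From these, the block of $S_\pm$ that connects $j=1/2$ to $j=3/2$ has singular values $\sqrt{2/3}$ and $\sqrt2/3$. The corresponding block of $S_z$ has norm $\sqrt2/3$. By rotational invariance,

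$$\|C\|=\sqrt{2/3},\qquad \|[P_{3/2},S_x]\|=\sqrt2/3 .$$

If $Z^2=0$, the two terms of $[P_{3/2},Y]$ have orthogonal supports and orthogonal ranges, and the norm is at most $\|C\|$. A general $Z$ is a convex combination of unitaries. Diagonalizing each unitary gives $\|[P_{3/2},Y]\|\le2\|[P_{3/2},S_x]\|$, and in the same way $\|Y\|\le2I+1$. Adding the contribution $2w\|Y\|$, we arrive at

$$\tau(Y)\le\sqrt{\tfrac23}\,\Delta'\quad\text{if }Z^2=0,\qquad\quad \tau(Y)\le\tfrac{2\sqrt2}{3}\,\Delta'\quad\text{in general}. \tag{6}$$

Equation (4) holds in the interaction picture of any $h_0$. Equation (6) holds there when

$$h_0=A_{\rm hf}\,\mathbf I\cdot\mathbf S+\mathbf b(t)\cdot\mathbf F, \tag{7}$$

because this operator merely rotates $\mathbf F$.

### 2.4 A balance equation

Let $Y(\mathbf r,t)$ now be smooth and Hermitian, with compact support in $D$, and define

$$J[\Psi]=\int_D\Big\{\langle\Psi|(\partial_tY+i[h_1,Y])\Psi\rangle+\frac1m\sum_j{\rm Im}\,\langle\Psi|(\partial_jY)\,\partial_j\Psi\rangle\Big\}. \tag{8}$$

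The last term is the expectation value of $i[K,Y]$. Integrating by parts gives

$$J[\Psi]=2\,{\rm Im}\int_D\langle Y\Psi|(K+h_1-i\partial_t)\Psi\rangle . \tag{9}$$

For an exact solution, $(K+h_1-i\partial_t)\Psi=-(M+H_e)\Psi$. The product $YM$ is Hermitian, so **the light drops out** of Eq. (9). What remains is supported on the excited states:

$$|J[\Psi]|\le\max_D\tau(Y)\int_D|P_e\Psi|^2 .$$

For the target, Eq. (9) gives $J[\Phi]=2\,{\rm Im}\int_D\langle Y\Phi|\mathcal G\rangle$, where

$$\mathcal G=(K+h_1-i\partial_t)\Phi .$$

This vector measures how far the target is from a free evolution.

To compare the two values of $J$, we write $\xi=\Psi-\Phi$. The gradient terms in Eq. (8) differ by the integrals of $\langle\xi|(\partial_jY)\partial_j\Psi\rangle$ and $\langle\Phi|(\partial_jY)\partial_j\xi\rangle$. The first is at most a constant times $\delta\|\nabla\Psi\|$. After an integration by parts, the second is at most a constant times $\delta$, and so is the difference of the remaining terms. Therefore

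$$\max_D\tau(Y)\int_D|P_e\Psi|^2\ \ge\ 2\,{\rm Im}\int_D\langle Y\Phi|\mathcal G\rangle-C_Y\,\mathcal E . \tag{10}$$

The constant $C_Y$ depends on $Y$, $\Phi$, $h_1$, $m$ and $D$. It does not depend on the light, on $h_0$, or on $\Delta$ and $\Gamma$.

## 3. Geometric gauge potentials

### 3.1 Formulation

Suppose that the atom is to follow orthonormal dressed states $u_\alpha(\mathbf r)\in\mathcal S$. The target is then

$$\Phi=\sum_\alpha u_\alpha\otimes\varphi_\alpha,\qquad\varphi_\alpha(\mathbf r,t)\in\mathcal R,$$

and the vector potential is $\boldsymbol{\mathcal A}_{\alpha\beta}=i\langle u_\alpha|\nabla u_\beta\rangle$. Any number of hyperfine states may enter the $u_\alpha$.

At each point, let $Q$ project on the orthogonal complement of the $u_\alpha$ in $\mathcal S$. Let $Q'$ project on the orthogonal complement of the $\varphi_\alpha$ in $\mathcal R$. The product $Q\otimes Q'$ removes every term of $\mathcal G$ in which either factor is undifferentiated, so

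$$\mathcal G_\perp\equiv(Q\otimes Q')\,\mathcal G=-\frac1m\sum_{j,\alpha}Q\,\partial_ju_\alpha\otimes Q'\partial_j\varphi_\alpha,\qquad \nu\equiv\frac{|\mathcal G_\perp|}{|\Phi|}. \tag{11}$$

The frequency $\nu$ is the root-mean-square non-adiabatic coupling due to the local spread of velocities. It is gauge invariant. It does not depend on $h_1$, so it cannot be compensated by such a field.

A *spin texture* is the special case of a single dressed state $u=|f,f\rangle$, quantized along a unit vector $\mathbf n(\mathbf r)$. This is the class described in Sect. 5.2 of Ref. [1]. We write $u_k=|f,f-k\rangle$ and $G_k=\langle u_k|\mathcal G\rangle\in\mathcal R$. Since $Q\,\partial_ju$ is proportional to $u_1$, we have

$$\mathcal G_\perp=u_1\otimes G_\perp,\qquad G_\perp=Q'G_1 .$$

### 3.2 Lower bounds on the scattering rate

We make three choices of $Y$ in Eq. (10). Hats denote unit vectors. In each case $0\le\chi\le1$ is a smooth cutoff, supported in the part of $D$ where the vectors to be normalized are nonzero.

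**(a) Any target.** Let $\mathcal G'$ be the component of $\mathcal G$ orthogonal to $\Phi$, and take

$$Y=i\chi\left(|\hat\Phi\rangle\langle\hat{\mathcal G}'|-|\hat{\mathcal G}'\rangle\langle\hat\Phi|\right).$$

Then $\|Y\|\le1$ and $2\,{\rm Im}\langle Y\Phi|\mathcal G\rangle=2\chi|\Phi||\mathcal G'|$. Since $(Q\otimes Q')\Phi=0$, we have $|\mathcal G'|\ge|\mathcal G_\perp|$. For a single dressed state, we may also use $\mathcal G_\perp$ in place of $\mathcal G'$ in $Y$.

**(b) A spin texture.** Take $Y$ of the form (5) about the axis $\mathbf n$, with $Z=-i\chi|\hat G_\perp\rangle\langle\hat\varphi|$. This operator does not depend on the phase conventions. We have $Z^2=0$, $F_+u=0$ and $F_-u=\sqrt{2f}\,u_1$. It follows that

$$2\,{\rm Im}\langle Y\Phi|\mathcal G\rangle=2\sqrt{2f}\,\chi|\varphi||G_\perp| .$$

**(c) A spin texture, with the full coupling.** Make the same choice with $G_1$ in place of $G_\perp$. The second estimate in Eq. (6) then applies.

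In each case we insert Eq. (4) or Eq. (6) into Eq. (10), and take $\chi$ close to 1. This proves the following result.

> **Theorem 1.** Fix a target, a region $D$ and a field $h_1$. For every $\eta>0$ there is a constant $C$, independent of the light, of $h_0$, and of $\Delta$, $\Gamma$ and $H'$, such that every scheme obeys
> $$\Gamma_{\rm sc}\ \ge\ \frac{\Gamma}{\Delta'}\left(\Lambda-\eta-C\mathcal E\right). \tag{12}$$
> For any target and any $h_0$, one may take
> $$\text{(a)}\quad\Lambda=2\big\langle|\mathcal G'|/|\Phi|\big\rangle\ \ge\ 2\langle\nu\rangle .$$
> For a spin texture, with $h_0$ of the form (7), one may also take
> $$\text{(b)}\quad\Lambda=\sqrt{12f}\,\langle\nu\rangle,\qquad\qquad\text{(c)}\quad\Lambda=3\sqrt f\,\big\langle|G_1|/|\varphi|\big\rangle .$$

Below, as in Eqs. (1) and (2), we quote the bounds for accurate schemes. That is, we omit $\eta$ and $C\mathcal E$, and write $\Delta$ for $\Delta'$.

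### 3.3 Synthetic magnetic fields

For a single dressed state, Eq. (11) reads

$$m^2\nu^2=\sum_{j,k}T^u_{jk}T^\varphi_{jk},\qquad T^u_{jk}=\langle\partial_ju|Q|\partial_ku\rangle,\quad T^\varphi_{jk}=\langle\partial_j\hat\varphi|Q'|\partial_k\hat\varphi\rangle . \tag{13}$$

These are two quantum geometric tensors [19], one for the dressed state and one for the orbital state. Both are positive semidefinite.

The trace of $T^u$ is $2mW$, where $W$ is the geometric scalar potential. Its imaginary part is the synthetic magnetic field $\boldsymbol{\mathcal B}=m\boldsymbol\omega_c$:

$${\rm Im}\,T^u_{jk}=-\tfrac12\epsilon_{jkl}\mathcal B_l .$$

In the same way, ${\rm Im}\,T^\varphi_{jk}=-\tfrac12\epsilon_{jkl}\mathcal B'_l$, where $\boldsymbol{\mathcal B}'$ is the curl of $\boldsymbol{\mathcal A}'=i\langle\hat\varphi|\nabla\hat\varphi\rangle$.

The two fields are linked by the mean velocity,

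$$m\mathbf v={\rm Im}\langle\Phi|\nabla\Phi\rangle/\rho=-\boldsymbol{\mathcal A}-\boldsymbol{\mathcal A}' .$$

Taking the curl gives a relation of the Mermin–Ho type [20], namely $\boldsymbol{\mathcal B}'=-\boldsymbol{\mathcal B}-m\nabla\times\mathbf v$.

We now substitute $T^\varphi_{jk}=T^\varphi_{kj}+2i\,{\rm Im}\,T^\varphi_{jk}$ into Eq. (13), which gives

$$m^2\nu^2={\rm tr}(T^uT^\varphi)-\boldsymbol{\mathcal B}\cdot\boldsymbol{\mathcal B}' .$$

The trace of a product of two positive semidefinite matrices is nonnegative, and we obtain the second result.

> **Theorem 2.** For any dressed state and any orbital state, wherever $\rho\neq0$,
> $$\nu^2\ \ge\ \boldsymbol\omega_c\cdot(\boldsymbol\omega_c+\nabla\times\mathbf v), \tag{14}$$
> with equality if and only if ${\rm tr}(T^uT^\varphi)=0$.

Together with Theorem 1, this proves Eqs. (1) and (2). The field need not be uniform. A gas at rest has $\nu\ge|\boldsymbol\omega_c|$ at any temperature and filling factor. The reason is that a gas can be at rest in a magnetic field only if its local velocity distribution has a finite width.

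The lowest Landau level and the Aharonov–Casher bands of Refs. [13, 14] can be treated exactly. Their orbitals satisfy $(\pi_x+i\pi_y)\varphi=0$, with $\boldsymbol\pi=\mathbf p-\boldsymbol{\mathcal A}$.

Projecting this equation with $Q'$ gives $Q'\partial_y\varphi=iQ'\partial_x\varphi$. Hence $T^\varphi_{xx}=T^\varphi_{yy}=-iT^\varphi_{xy}=-\mathcal B'/2$. Projecting it on $\varphi$ gives $m\mathbf v=\tfrac12\mathbf e_z\times\nabla\ln\rho$. Equation (13) then becomes

$$\nu^2=\left(W+\frac{\omega_c}{2}\right)\left(\omega_c+\frac{\nabla^2\ln\rho}{2m}\right). \tag{15}$$

The trace inequality [21] states that $W\ge|\omega_c|/2$. Equality in Eq. (14) is reached when $W=\omega_c/2$, in which case we call the texture conformal.

A single orbital has $T^\varphi=0$ and $\nu=0$. This agrees with the existence of one exactly dark Bloch state in the lattice of Ref. [12]. For a single orbital, the relevant bounds are (c) and the first form of (a).

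### 3.4 Non-Abelian gauge potentials: Rashba coupling

Let two dressed states $u_\uparrow,u_\downarrow$ produce the Rashba potential $\boldsymbol{\mathcal A}=\kappa(\sigma_x,\sigma_y)$. The lowest states lie on the ring $|\mathbf k|=\kappa$, which has depth $E_{\rm SO}=\kappa^2/2m$. Their spinors are $(1,e^{i\theta})/\sqrt2$, where $\theta$ is the polar angle of $\mathbf k$.

We populate $n\ge4$ equally spaced momenta on the ring with equal weights, and define

$$|\ell\rangle=n^{-1/2}\sum_je^{i\ell\theta_j}e^{i\mathbf k_j\cdot\mathbf r}|j\rangle .$$

These vectors are orthonormal for $\ell=-1,0,1,2$. Up to a common phase, $\varphi_\uparrow=|0\rangle/\sqrt2$ and $\varphi_\downarrow=|1\rangle/\sqrt2$.

Let $a_j$ be the matrix with columns $Q\,\partial_ju_\alpha$, and set $a_\pm=a_x\pm ia_y$. Then

$$\sum_ja_j\otimes\partial_j|\ell\rangle=\tfrac{i\kappa}{2}\left(a_+\otimes|\ell-1\rangle+a_-\otimes|\ell+1\rangle\right).$$

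The projector $Q'$ keeps only $|-1\rangle$ and $|2\rangle$, so

$$\nu^2=\frac{\kappa^2}{8m^2}\left[(a_+^\dagger a_+)_{\uparrow\uparrow}+(a_-^\dagger a_-)_{\downarrow\downarrow}\right].$$

The field strength is

$$\mathcal F_{xy}=i(a_x^\dagger a_y-a_y^\dagger a_x)=\partial_x\mathcal A_y-\partial_y\mathcal A_x-i[\mathcal A_x,\mathcal A_y]=2\kappa^2\sigma_z .$$

Therefore $a_+^\dagger a_+-a_-^\dagger a_-=4\kappa^2\sigma_z$, and each term in the square bracket is at least $4\kappa^2$. This gives $\nu\ge2E_{\rm SO}$, and hence

$$\Gamma_{\rm sc}\ \ge\ 4E_{\rm SO}\,\frac{\Gamma}{\Delta}. \tag{16}$$

The bound applies to the tripod [4] and ring-coupling [5] schemes, and to any other choice of dressed states with this vector potential.

### 3.5 Raman coupling with both dressed states populated

Suppose that the target evolves under

$$K+h_1+V+\tfrac12\Omega(\mathbf r)\,\mathbf n(\mathbf r)\cdot\boldsymbol\sigma ,$$

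where $V$ is a scalar potential and $\boldsymbol\sigma$ acts on any two hyperfine states. Let $s$ be the local polarization along $\mathbf n$. Then $|\mathcal G'|=\tfrac12|\Omega|\sqrt{1-s^2}\,|\Phi|$, and Theorem 1(a) gives

$$\Gamma_{\rm sc}\ \ge\ \frac{\Gamma}{\Delta}\Big\langle|\Omega|\sqrt{1-s^2}\Big\rangle . \tag{17}$$

For $s=0$, this extends the perturbative limit of Ref. [1] to arbitrary laser fields. The limit is therefore fundamental when both dressed states are used. It can be beaten only by a gas that occupies essentially one of them.

### 3.6 The effects of collisions

Consider $N$ bosons or fermions in a periodic box. Each atom is described by Eq. (3), and they interact through a smooth, state-independent pair potential.

Let the target be $u(\mathbf r_1)\cdots u(\mathbf r_N)\varphi_N$, where $\varphi_N$ is a smooth normalized solution of the adiabatic $N$-atom Schrödinger equation. We regard atoms $2,\dots,N$ as the label space and set $\varphi(\mathbf r)=\varphi_N(\mathbf r,\cdot)$. Then $\rho$ and $\mathbf v$ are the one-body density and velocity, and Theorem 2 holds unchanged.

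Take a sequence of schemes with bounded kinetic energy. We assume that they reproduce the adiabatic evolution in norm, uniformly on a time interval, both for $\varphi_N$ and for each initial state of $N-1$ atoms. We show that

$$\liminf\ \frac{\Delta'}{\Gamma}\,\Gamma_{\rm sc}\ \ge\ 2\langle\nu\rangle, \tag{18}$$

with $\sqrt{12f}$ in place of 2 under the conditions of Theorem 1(b).

Choose the first $n$ elements of a smooth orthonormal basis of adiabatic states of $N-1$ atoms. Let $\phi_a(t)$ be their exact evolutions, and let $\Psi_N$ be the exact $N$-atom state. Define

$$\Psi=\sum_{a=1}^n\langle\phi_a|\Psi_N\rangle\otimes|a\rangle ,$$

where the scalar product runs over atoms $2,\dots,N$.

The evolution is a contraction. Therefore $|P_e\Psi|^2$ is at most the excited-state density of atom 1, and $\|\nabla\Psi\|$ is bounded. Moreover, $\Psi$ tends to $u\otimes\varphi^{(n)}$, where $\varphi^{(n)}$ is the projection of $\varphi$ on the $n$ evolved basis states.

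The function $\Psi$ obeys the one-atom equation with a source,

$$i\partial_t\Psi=H\Psi+\sum_a\langle\phi_a|(V_1-i\Gamma N_e)\Psi_N\rangle\otimes|a\rangle .$$

Here $V_1$ is the interaction of atom 1 with the others, and $N_e$ counts the excited atoms among the others. The source adds two terms to Eq. (10), and both vanish in the limit.

- The part containing $V_1$ tends to a vector whose spin factor is $u$. This is orthogonal to $Y\Phi$ when $Y$ is built from $\mathcal G_\perp$.
- By the Cauchy–Schwarz inequality, each term containing $N_e$ has a time-integrated norm of at most $\sqrt{p_ap_N}$. Here $p_a$ and $p_N$ are the emission probabilities of $\phi_a$ and $\Psi_N$. They tend to zero because the norms of these states tend to 1.

Equation (18) thus holds with $\varphi^{(n)}$ in place of $\varphi$. Finally,

$$\rho\nu=\frac1m\Big|\sum_jQ\,\partial_ju\otimes(\varphi\wedge\partial_j\varphi)\Big|$$

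is the norm of an expression bilinear in $\varphi$ and $\nabla\varphi$. Its integral therefore converges as $n\to\infty$, which proves Eq. (18). In particular, correlations cannot lower the rate below $2\omega_c\Gamma/\Delta$ in the bulk of a quantum Hall liquid at rest.

## 4. A scheme reaching the bound

### 4.1 The dark state of the D1 line

Consider a spin texture with $f=I+1/2$ in a periodic box. We assume that it is obtained from a uniform state by a smooth periodic field of SU(2) rotations. All the kets below refer to the rotated axes.

Let $\varphi$ be a smooth solution, without zeros, of

$$i\partial_t\varphi=\left[\frac{(\mathbf p-\boldsymbol{\mathcal A})^2}{2m}+U\right]\varphi,\qquad0\le t\le T .$$

We apply light that is circularly polarized about $\mathbf n(\mathbf r)$ and resonant with the transition from the level $f$ to $j=1/2$. As in Ref. [1], we use the rotating-wave approximation and neglect the excited-state hyperfine structure. The Hamiltonian is

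$$H=K+V+h_1-\omega_{\rm hf}P_{\rm g,f-1}+\Delta P_{3/2}-\tfrac i2\Gamma P_e+L,\qquad L=g\,|p_+\rangle\langle s|+{\rm H.c.} \tag{19}$$

Here $P_{\rm g,f-1}$ projects on the other ground hyperfine level. The scalar potential is $V=U-W+g^2/\Delta$. We allow a field $h_1$ that acts within the level $f$ and satisfies $\langle u|h_1|u\rangle=0$.

The state $u$ is dark on the D1 line, but it couples to $j=3/2$. Raising $g$ therefore suppresses non-adiabatic excitation and increases off-resonant excitation. A similar balance of two losses occurs in cavity-mediated state transfer [22].

We set $\varepsilon=\Delta^{-1/2}$ and $g=\tilde g(\mathbf r,t)/\varepsilon$, where $\tilde g$ is a fixed smooth positive function. We then let $\varepsilon\to0$ with

$$\Gamma\to\infty,\qquad\Gamma=O(1/\varepsilon),\qquad1/\omega_{\rm hf}=O(\varepsilon),\qquad\omega_{\rm hf}=o(\Delta).$$

This limit expresses the physical ordering $\nu\ll\Gamma\lesssim g\lesssim|\omega_{\rm hf}|\ll\Delta$. It also gives $\Delta'/\Delta\to1$.

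### 4.2 The excited-state population

Two derivatives of $u$ reach at most $u_2$. If $h_1$ couples $u$ only to $u_1$ and $u_2$, as it will below, the equation for $\varphi$ gives

$$(K+V+h_1-i\partial_t)\Phi=\frac{g^2}{\Delta}\Phi+\sum_{k=1,2}u_k\otimes G_k . \tag{20}$$

The term $k=2$ is absent when $f=1/2$.

Introduce the D1 states $b_k=|\tfrac12,\tfrac12\rangle|m_I=I+1-k\rangle$ and the ground states $u_k'=|f-1,f-k\rangle$. With suitable phases,

$$L\,b_k=\gamma\,(c_ku_k+s_ku_k'),\qquad\gamma=\sqrt{\tfrac23}\,g,\quad c_k=\sqrt{\tfrac{k}{2f}},\quad s_k=\sqrt{1-c_k^2}.$$

We construct an approximate solution

$$\Psi_0=\Phi+\zeta+\sum_kb_k\otimes\beta_k+y,\qquad\zeta=\sum_k\left(u_k\otimes x_k+u_k'\otimes x_k'\right),$$

with amplitudes fixed by

$$\beta_k=-\frac{G_k}{\gamma c_k},\qquad x_k'=\frac{\gamma s_k\beta_k}{\omega_{\rm hf}},\qquad\gamma(c_kx_k+s_kx_k')=\frac{i\Gamma}{2}\beta_k,\qquad y=-\frac{P_{3/2}L(\Phi+\zeta)}{\Delta-i\Gamma/2}.$$

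All these amplitudes are $O(\varepsilon)$, together with their derivatives.

In $(H-i\partial_t)\Psi_0$, the four relations cancel the leading terms along $u_k$, $u_k'$, $b_k$ and the $j=3/2$ states, in this order. In addition, $Ly=-(g^2/\Delta)\Phi+O(\varepsilon)$ cancels the first term of Eq. (20). The only other term is $(K+V+h_1-i\partial_t)(\Psi_0-\Phi)$. The residual $r=(H-i\partial_t)\Psi_0$ and its gradient are therefore $O(\varepsilon)$.

Let $\Psi$ be the exact solution that starts from $\Phi$, and set $\xi=\Psi-\Psi_0$. In the norm of the box,

$$\frac{d}{dt}\|\xi\|^2+\Gamma\|P_e\xi\|^2\le2\|\xi\|\,\|r\|,\qquad\|\xi(0)\|=O(\varepsilon).$$

It follows that $\|\xi\|=O(\varepsilon)$ and that

$$\int_0^T\|P_e\xi\|^2dt=O(\varepsilon^2/\Gamma)=o(\varepsilon^2).$$

The gradient $\nabla\xi$ obeys the same equation as $\xi$, with the source $(\nabla H)\xi+\nabla r$. This source is $O(1)$, so the kinetic energy stays bounded and $\mathcal E=O(\varepsilon)$. The scheme thus belongs to the class considered in Theorem 1.

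The excited part of $\Psi_0$ consists of $y$ and the terms $b_k\otimes\beta_k$, which are mutually orthogonal. In any region $D$ we therefore have

$$\Gamma_{\rm sc}=\Gamma\left\langle\frac{g^2}{\Delta^2}+\frac{3f}{g^2}\,\frac{|G_1|^2+\tfrac12|G_2|^2}{\rho}\right\rangle+o\!\left(\frac\Gamma\Delta\right). \tag{21}$$

### 4.3 The optimal intensity

For $h_1=0$, the couplings have the form $G_1=G_\perp+\lambda_1\varphi$ and $G_2=\lambda_2\varphi$, where $\lambda_{1,2}$ are smooth functions. The parts proportional to $\varphi$ are removed by the fixed field

$$h_1=-\sum_k\lambda_k|u_k\rangle\langle u|+{\rm H.c.}$$

For any $\eta>0$, we then choose

$$g^2=\Delta\sqrt{3f(\nu^2+\eta^2)}. \tag{22}$$

With this choice, the average in Eq. (21) is at most $\sqrt{12f}\,\big\langle\sqrt{\nu^2+\eta^2}\,\big\rangle/\Delta$. Since $\eta$ is arbitrary, we obtain the third result.

> **Theorem 3.** For the targets and the limit of Sect. 4.1, with the field $h_1$ above, the least asymptotic value of $\Delta\,\Gamma_{\rm sc}/\Gamma$ among accurate schemes with $h_0$ of the form (7) is $\sqrt{12f}\,\langle\nu\rangle$. It is approached by the D1 dark state at the intensity (22).

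The constant in Eq. (2) is optimal as well. The initial state $\varphi=\bar u$, with $\mathcal R=\mathcal S$, is at rest and has $T^\varphi=\overline{T^u}$. It therefore has $\nu=|\boldsymbol\omega_c|$ wherever the texture is conformal. It suffices to take $D$ in such a region, over a short time interval.

Little is lost by omitting the field $h_1$. The function $\lambda_2$ is proportional to $\sum_j\langle u_1|\partial_ju\rangle^2$, so it vanishes for conformal textures, and it is absent for $f=1/2$. In these cases, optimizing Eq. (21) with $h_1=0$ gives

$$\frac{\Delta\,\Gamma_{\rm sc}}{\Gamma}=\sqrt{12f}\,\big\langle|G_1|/|\varphi|\big\rangle .$$

By Theorem 1(c), this is within a factor $2/\sqrt3\approx1.15$ of the best possible value.

### 4.4 Orders of magnitude

We first evaluate the cost of far-detuned dressing from the light shifts of Ref. [1]. At a detuning $|\Delta_e|\gg\Delta$, the vector and scalar polarizabilities are related by $u_v=2u_s\Delta/3\Delta_e$, and the excited fraction is $|u_s||\mathbf E|^2/|\Delta_e|$.

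In the level $f=I+1/2$, adjacent dressed states are split by $\Omega\le|u_v||\mathbf E|^2/2f$. Hence

$$\Gamma_{\rm sc}\ \ge\ 3f\,\Omega\,\frac\Gamma\Delta\qquad\text{(far-detuned dressing)}.$$

This exceeds the optimum by at least the factor $\tfrac12\sqrt{3f}\,\Omega/\nu$, which is large whenever the motion is adiabatic.

The table gives upper limits on the lifetime $1/\Gamma_{\rm sc}$ of a gas at rest, for $\omega_c=2\pi\times1$ kHz. The atomic constants are taken from Ref. [7]. The far-detuned column assumes $\Omega=20\,\omega_c$.

| Atom | $f$ | $\Delta/\Gamma$ | Any dressed state | Spin texture | Far-detuned texture |
|---|---|---|---|---|---|
| $^6$Li | 3/2 | $1.7\times10^3$ | 0.14 s | 64 ms | 3 ms |
| $^{40}$K | 9/2 | $2.9\times10^5$ | 23 s | 6 s | 0.17 s |
| $^{87}$Rb | 2 | $1.2\times10^6$ | 99 s | 40 s | 1.6 s |

Replacing $\Delta$ by $\Delta'$ changes the first two limits by roughly 10% for lithium and 1% for the other atoms. For $\nu=\omega_c$, the optimal couplings $g/2\pi$ are about 5, 80 and 130 MHz, respectively.

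### 4.5 Limitations

The lower bounds concern the model (3), which has one excited $P$ level, a spin-independent dipole coupling and a constant linewidth. They do not cover other level structures, such as those of the lanthanides [23]. Nor do they cover detunings comparable to the optical frequency, where the frequency dependence of the scattering matters [24].

The atom must also follow the target during the evolution, and not only at the end of each driving period. Shaken lattices with large micromotion are therefore excluded. So are gauge potentials produced by strong inhomogeneous magnetic fields, for which $h_1$ is not a small fixed term.

The constant $C$ in Eq. (12) grows with $h_1$. Bounds (b) and (c) are thus most useful in weak bias fields, while (a) allows any uniform field.

We have not shown that the constant 2 in (a) is optimal. Theorem 3 concerns non-interacting atoms, and it assumes that the polarization and the field $h_1$ can be shaped freely. Its periodic textures carry no net flux through the box. In dark flux lattices the coupling must vanish at isolated points [12, 14]. Our lower bounds apply to such lattices, but we have not shown that they are reached there.

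## 5. Conclusions

The photon scattering that accompanies a light-induced gauge field in an alkali atom has a geometric minimum. The light must supply the torque that keeps the spin in its dressed state. It can do so only through the fine structure, and a magnetic field forces a minimal torque on any gas at rest.

The resulting limit is $\omega_c/\Gamma_{\rm sc}\le\Delta/2\Gamma$. It holds for dark states, for pulsed light and for interacting gases. For spin textures in the level $f=I+1/2$ the optimum is known exactly. It lies below the far-detuned rate by a factor of the order of the adiabaticity parameter, so that much of the scattering in Raman schemes is avoidable. It remains to determine the optimal constant for general multilevel dressed states, and the cost of the zeros of the coupling in dark flux lattices.

## References

[1] N. Goldman, G. Juzeliūnas, P. Öhberg and I. B. Spielman, Rep. Prog. Phys. **77**, 126401 (2014); arXiv:1308.6533.

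[2] Y.-J. Lin, R. L. Compton, K. Jiménez-García, J. V. Porto and I. B. Spielman, Nature **462**, 628 (2009).

[3] N. R. Cooper, Phys. Rev. Lett. **106**, 175301 (2011).

[4] J. Ruseckas, G. Juzeliūnas, P. Öhberg and M. Fleischhauer, Phys. Rev. Lett. **95**, 010404 (2005).

[5] D. L. Campbell, G. Juzeliūnas and I. B. Spielman, Phys. Rev. A **84**, 025602 (2011).

[6] I. B. Spielman, Phys. Rev. A **79**, 063613 (2009).

[7] R. Wei and E. J. Mueller, *Magnetic field dependence of Raman coupling in alkali atoms*, arXiv:1303.0061.

[8] J. Dalibard, *Introduction to the physics of artificial gauge fields*, arXiv:1504.05520.

[9] R. Ozeri et al., *Errors in trapped-ion quantum gates due to spontaneous photon scattering*, arXiv:quant-ph/0611048.

[10] R. Dum and M. Olshanii, Phys. Rev. Lett. **76**, 1788 (1996).

[11] G. Juzeliūnas and P. Öhberg, Phys. Rev. Lett. **93**, 033602 (2004).

[12] S. Nascimbene and J. Dalibard, *Emergence of a Landau level structure in dark optical lattices*, arXiv:2412.15038.

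[13] O. E. Sommer and N. R. Cooper, *Ideal optical flux lattices*, arXiv:2509.01481.

[14] D. Burba, D. Borodinas and G. Juzeliūnas, *Aharonov-Casher Chern bands for ultracold dark state atoms*, arXiv:2606.00207.

[15] J. H. Wesenberg, K. Mølmer, L. Rippe and S. Kröll, Phys. Rev. A **75**, 012304 (2007).

[16] G. Doultsinos, A. Delakouras and D. Petrosyan, *Fundamental error bound for entanglement generation between interacting Rydberg atoms*, arXiv:2512.13379.

[17] A. Belovs and D. Yolcu, *One-way ticket to Las Vegas and the quantum adversary*, arXiv:2301.02003.

[18] I. Esin, É. Lantagne-Hurtubise, F. Nathan and G. Refael, *Quantum geometry and bounds on dissipation in slowly driven quantum systems*, arXiv:2306.17220.

[19] J. P. Provost and G. Vallée, Commun. Math. Phys. **76**, 289 (1980).

[20] N. D. Mermin and T.-L. Ho, Phys. Rev. Lett. **36**, 594 (1976).

[21] R. Roy, Phys. Rev. B **90**, 165139 (2014).

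[22] A. Suenaga et al., *Speed limit of efficient cavity-mediated adiabatic transfer*, arXiv:2401.00384.

[23] X. Cui, B. Lian, T.-L. Ho, B. L. Lev and H. Zhai, Phys. Rev. A **88**, 011601 (2013).

[24] I. D. Moore et al., *Photon scattering errors during stimulated Raman transitions in trapped-ion qubits*, arXiv:2211.00744.
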